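\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\imp}{\Rightarrow}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\TM}{\mathfrak{M}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\EXP}{\textnormal{\textsc{ExpTime}}}

\begin{document}

\title{Finite Models and Decidability in the Logic of Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Ellerman's logic of partitions, propositional formulas denote partitions of a set. In 2010 Ellerman conjectured that every formula with a countermodel has a finite one. We settle this conjecture, along with the decision problem for the logic. For the language of join, meet and implication the conjecture is true, and validity is \EXP-complete. With Ellerman's further connective nand it is false, and validity is $\Pi^1_1$-complete, so that there is no effective axiomatization. Every extension of the first language by finitely many Boolean connectives behaves in one of these two ways, according to whether all its connectives are dual Horn. The proofs read partition implication as a local dependence atom in the sense of Baltag and van Benthem, and extend their method of type models. The positive result strengthens the Pudl\'ak--T\r{u}ma theorem on finite partition lattices.

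\smallskip\noindent
{\bf keywords}: Partition logic, Local dependence, Type models, Finite model property, Undecidability.
\end{abstract}

\section{Introduction: Partitions and local dependence}

A question, an attribute in a database and a random variable have one thing in common: each divides a set of cases into blocks. Such divisions can be compared and combined, and one may ask which laws govern the combinations. For subsets, the corresponding laws are those of classical propositional logic. For partitions, they form the \emph{logic of partitions} introduced by Ellerman \cite{Ell10,Ell14}.

\subsection{Combining the attributes of a table}

\begin{exam}\label{trains}
The following table lists the morning departures from a small station.
\begin{center}
\begin{tabular}{|c l c|}
\hline
Train & Line & Platform\\
\hline
1 & Coast & A\\
2 & Coast & A\\
3 & Airport & B\\
4 & Airport & C\\
5 & Hills & C\\
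\hline
\end{tabular}
\end{center}
Each attribute partitions the five trains. The \emph{join} $\mathit{Line}\vee\mathit{Platform}$ makes every distinction that either attribute makes, and has blocks $\{1,2\},\{3\},\{4\},\{5\}$. The \emph{meet} $\mathit{Line}\wedge\mathit{Platform}$ is the finest classification that can be read off from each attribute separately, and has blocks $\{1,2\},\{3,4,5\}$.\footnote{We follow Ellerman in placing finer partitions higher. Lattice theorists usually take the opposite order.}

The \emph{implication} $\mathit{Platform}\imp\mathit{Line}$ starts from the blocks of $\mathit{Line}$, and dissolves into singletons those which lie inside one block of $\mathit{Platform}$. Its blocks are $\{1\},\{2\},\{3,4\},\{5\}$. So it marks the place in the table where the line fails to determine the platform.
\end{exam}

A formula is \emph{valid} if its value is always the partition into singletons. Valid formulas are classical tautologies, but Peirce's law and distributivity are not valid \cite{Ell19}.

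\subsection{The finite model problem}

Classical validity can be tested on a single small universe. Ellerman showed that no fixed finite size suffices for partitions, and he added \cite{Ell10}:
\begin{quote}
``[I]t seems likely to the author that if a partition formula has a countermodel, then it has a finite countermodel (i.e., the finite model property) but that question remains open.''
\end{quote}
To our knowledge this question has stayed open, as has the decidability of the logic.

The question depends on the language. Every Boolean function induces an operation on partitions, but the classical definitions of one connective by others may fail. The original paper uses \emph{nand} besides join, meet and implication, while later presentations often keep to these three. We treat all such choices at once. Let $\Lang$ be the \emph{basic language}, with $0,1,\vee,\wedge,\imp$, and let $\Lang(\mathcal F)$ be its extension by a set $\mathcal F$ of Boolean functions. A Boolean function is \emph{dual Horn} if it is a conjunction of clauses with at most one negative literal each. Of the sixteen binary functions, all but nand and exclusive or are dual Horn.

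\begin{thm}\label{main}
Let $\mathcal F$ be a finite set of Boolean functions, possibly empty.
\begin{enumerate}
\item If all members of $\mathcal F$ are dual Horn, then every invalid formula of $\Lang(\mathcal F)$ has a finite countermodel, and validity is \EXP-complete.
\item Otherwise, some invalid formula of $\Lang(\mathcal F)$ has no finite countermodel. Validity is $\Pi^1_1$-complete, and validity in finite models is $\Pi^0_1$-complete.
\end{enumerate}
\end{thm}

\subsection{Implication as local dependence}

Our approach comes from the logic of functional dependence LFD of Baltag and van Benthem \cite{BvB}. Their key idea is to evaluate dependence \emph{locally}: the atom $D_xy$ holds at a row if all rows with the same $x$-value also have the same $y$-value. Dependence then becomes part of the finite \emph{type} of a row, and a model can be rebuilt from a finite family of types by unraveling it into a tree.

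Example \ref{trains} shows the connection: the partition $y\imp x$ is determined by $x$ and the set of rows where $D_xy$ holds. Meets, however, do not survive unraveling. Two points may agree on $x\wedge y$ while agreeing on neither $x$ nor $y$, and they must then be connected by a chain of other points. So the model has to contain cycles, and these cycles must not create unintended agreements. We add the required chains to the definition of type models, assemble a model from polygons, and keep it finite by a theorem on graph covers due to Auinger, Bitterlich and Otto \cite{ABO}.

\subsection{Structure of this article}

Section 2 gives the semantics and some definability facts. Section 3 introduces type models and represents them by finite models. Section 4 determines the complexity of the basic language, completing Part 1 of Theorem \ref{main}. Part 2 is proved in Section 5. Section 6 discusses earlier work and the sources of our techniques, and Section 7 concludes.

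\section{The logic of partitions}

\subsection{Syntax and semantics}

\begin{defi}[Models and values, \cite{Ell10,Ell19}]\label{sem}
A \emph{model} is a set $U$ of at least two \emph{points}, with a partition of $U$ assigned to each variable as its \emph{value}. We write $u=_\alpha v$ if $u$ and $v$ lie in the same block of the value of $\alpha$.

Let $f:\{0,1\}^n\to\{0,1\}$. For distinct points $u,v$, put $d_i=0$ if $u=_{\alpha_i}v$ and $d_i=1$ otherwise, and draw an edge between $u$ and $v$ if $f(d_1,\dots,d_n)=0$. The value of $f(\alpha_1,\dots,\alpha_n)$ is the partition of $U$ into the connected components of this graph.
\end{defi}

Thus the constant $0$ has the single block $U$, and $1$ is the partition into singletons. The relation $=_{\alpha\vee\beta}$ is the intersection of $=_\alpha$ and $=_\beta$, and $=_{\alpha\wedge\beta}$ is the transitive closure of their union. We write $\alpha\mid\beta$ for nand, $\alpha\oplus\beta$ for exclusive or, and $\neg\alpha$ for $\alpha\imp0$. Inside a given model we do not distinguish a formula from its value. A \emph{countermodel} for $\varphi$ is a model where $\varphi\neq1$, and $\varphi$ is \emph{valid} if it has none.

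\begin{defi}[Local dependence, \cite{BvB}]
The atom $D_\alpha\beta$ \emph{holds at} a point $u$ if $u=_\alpha v$ implies $u=_\beta v$ for all points $v$.
\end{defi}

These atoms belong to our metalanguage. The truth value of $D_\alpha\beta$ is constant on each $\alpha$-block. Ellerman's block description of implication now takes the following form.

\begin{fact}\label{impl}
$u=_{\beta\imp\alpha}v$ iff either $u=v$, or $u=_\alpha v$ and $D_\alpha\beta$ fails at $u$.
\end{fact}
\begin{proof}
All edges of the graph for $\beta\imp\alpha$ lie inside $\alpha$-blocks. On one $\alpha$-block the graph is complete multipartite, its parts being the nonempty intersections with $\beta$-blocks. With one part it has no edges, and with several parts it is connected.
\end{proof}

\subsection{Three definability facts}

To \emph{dissolve} a block is to replace it by singletons. The first fact restates Ellerman's observation that the partitions $\delta\imp\gamma$, for fixed $\gamma$, form a Boolean algebra.

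\begin{fact}[Restriction]\label{restr}
Let $\theta$ be a Boolean combination of atoms $D_\gamma\delta$, all with the same $\gamma$. There is a formula $\gamma\res\theta$, computable in polynomial time, whose value keeps the $\gamma$-blocks where $\theta$ holds and dissolves the others.
\end{fact}
\begin{proof}
Put $\gamma\res D_\gamma\delta=(\delta\imp\gamma)\imp\gamma$. Further, put $\gamma\res(\text{not }\theta)=(\gamma\res\theta)\imp\gamma$ and $\gamma\res(\theta\text{ and }\theta')=(\gamma\res\theta)\vee(\gamma\res\theta')$. Fact \ref{impl} shows that these have the stated values.
\end{proof}

\begin{fact}[Zero tests]\label{tests}
For each Boolean combination $\Theta$ of statements $\alpha=0$ there is a formula $\Theta^\sharp$, of linear size, whose value is $1$ in models satisfying $\Theta$ and $0$ in all others.
\end{fact}
\begin{proof}
By Fact \ref{impl}, $\neg\alpha$ is $1$ if $\alpha=0$, and is $0$ otherwise. On the two partitions $0$ and $1$, the connectives follow their truth tables.
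\end{proof}

\begin{fact}[Two kinds of connectives]\label{kinds}
If $f$ is dual Horn, then its partition operation is definable in $\Lang$. Otherwise $\oplus$ is definable in $\Lang(\{f\})$.
\end{fact}
\begin{proof}
The graph for a conjunction of clauses is the union of the graphs for the clauses, so its value is the meet of their values. A clause with positive literals $\alpha_1,\dots,\alpha_k$ and no negative one has value $\alpha_1\vee\dots\vee\alpha_k$. With one negated argument $\beta$ in addition, it has value $\beta\imp(\alpha_1\vee\dots\vee\alpha_k)$. Here the empty join is $0$ and the empty meet is $1$.

It is a standard fact that $f$ is dual Horn iff $f^{-1}(1)$ is closed under coordinatewise disjunction, cf.\ \cite{Sch}. So if $f$ is not dual Horn, there are tuples $\mathbf a,\mathbf b$ with $f(\mathbf a)=f(\mathbf b)=1$ and $f(\mathbf a\vee\mathbf b)=0$. For the $i$-th argument of $f$, substitute $0$, $x$, $y$ or $1$ according as $(a_i,b_i)$ is $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$. The resulting graph is that of a binary function $g$ with $g(1,0)=g(0,1)=1$ and $g(1,1)=0$. Hence $g$ is exclusive or, or else nand. In the latter case use $x\oplus y=(x\vee y)\wedge(x\mid y)$, which holds since the graph for $\oplus$ is the union of those for $\vee$ and $\mid$.
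\end{proof}

\section{Finite models via type models}

This section concerns the basic language. Fix a finite set $\Phi\subseteq\Lang$ that contains $0$ and $1$ and is closed under subformulas.

\subsection{Syntactic type models}

A \emph{type} is a set of atoms $D_\alpha\beta$ with $(\beta\imp\alpha)\in\Phi$. A \emph{link} from a type $s$ to a type $t$ is a triple $e=(s,A,t)$ with $A\subseteq\Phi$. Its \emph{label} is $A$, and its \emph{reverse} is $\bar e=(t,A,s)$. A \emph{walk} $w$ is a nonempty finite sequence of links, each starting at the type where the preceding one ends. The label of $w$ is the intersection of the labels of its links, and $\bar w$ is the same walk taken backwards. A \emph{detour} for $(s,A,t)$ is a walk from $s$ to $t$ whose label is included in $A$.

\begin{defi}\label{tm}
A \emph{type model} is a nonempty set $\TM$ of links, closed under reversal, in which any two occurring types are connected by a walk, and in which each link $(s,A,t)$ satisfies the following conditions. Compound formulas range over $\Phi$, and atoms $D_\alpha\beta$ over those with $(\beta\imp\alpha)\in\Phi$.
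\begin{itemize}
\item[(a)] $0\in A$ and $1\notin A$.
\item[(b)] $(\alpha\vee\beta)\in A$ iff $\alpha\in A$ and $\beta\in A$.
\item[(c)] If $\alpha\in A$ or $\beta\in A$, then $(\alpha\wedge\beta)\in A$.
\item[(d)] $(\beta\imp\alpha)\in A$ iff $\alpha\in A$ and $D_\alpha\beta\notin s$.
\item[(e)] If $\alpha\in A$ and $D_\alpha\beta\in s$, then $\beta\in A$ and $D_\alpha\beta\in t$.
\item[(f)] If $D_\alpha\beta\notin s$, then some $(s,A',t')\in\TM$ has $\alpha\in A'$ and $\beta\notin A'$.
\item[(g)] If $(\alpha\wedge\beta)\in A$, then the link has a detour in $\TM$, each of whose links has $\alpha$ or $\beta$ in its label.
\end{itemize}
\end{defi}

In a model, let $\mathit{type}(u)$ consist of those atoms $D_\alpha\beta$ with $(\beta\imp\alpha)\in\Phi$ that hold at $u$. Two distinct points $u,v$ give the link $(\mathit{type}(u),\{\alpha\in\Phi:u=_\alpha v\},\mathit{type}(v))$.

\begin{fact}\label{induced}
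The links of a model form a type model. A formula of $\Phi$ has value $1$ iff it occurs in none of their labels.
\end{fact}
\begin{proof}
Everything but (g) is immediate from the semantics and Fact \ref{impl}. For (g), let $u\neq v$ and $u=_{\alpha\wedge\beta}v$. Take a chain from $u$ to $v$ whose consecutive points are distinct and agree on $\alpha$ or on $\beta$. If all consecutive points agree on some $\gamma$, then $u=_\gamma v$. So the links of the chain form a detour.
\end{proof}

The rest of this section proves a converse that produces finite models.

\begin{thm}[Finite representation]\label{rep}
For every type model $\TM$ there is a finite model in which a formula of $\Phi$ has value $1$ iff it occurs in no label of $\TM$.
\end{thm}

\subsection{Rings and cells}

Fix a type model $\TM$. A \emph{ring} is a closed walk in $\TM$ containing seven non-overlapping subwalks, each with the same label as the whole walk. Let $\mathcal R$ be the finite set consisting of the following rings.
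\begin{itemize}
\item[(R1)] For each walk $ee'$ of length two, the sevenfold repetition of $e\,e'\,\overline{e'}\,\bar e$.
\item[(R2)] For each link $e$ and each meet in its label, the walk $e\,\bar w\,w\,\bar w\,w\,\bar w\,w\,\bar w$, where $w$ is one chosen detour as in (g).
\end{itemize}
The walks in (R2) are rings because the label of $w$ is included in that of $e$.

With each link and each ring we associate a small graph, its \emph{cell}. The edges of cells are called \emph{sides}. The cell of a link $(s,A,t)$ has one side, labeled $A$, with a \emph{tail} of type $s$ and a distinct \emph{head} of type $t$. The cell of a ring $e_1\dots e_n$ is a cycle with $n$ vertices. Its $i$-th side is a copy of the cell of $e_i$, and the head of each side is the tail of the next. For $\alpha\in\Phi$, an \emph{$\alpha$-piece} of a cell is a connected component of the graph left after deleting all sides whose label lacks $\alpha$.

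The repetitions in rings serve the following purpose.

\begin{fact}\label{pieces}
In every cell:
\begin{enumerate}
\item If the label of a side lacks $\alpha$, then its two ends lie in different $\alpha$-pieces.
\item Let $X$ be an $\alpha$-piece and $Y$ a $\beta$-piece with a common vertex. Then the subgraph $X\cap Y$ is connected. Moreover, if $X$ and $Y$ each contain an end of a side $\sigma$, then so does $X\cap Y$.
\end{enumerate}
\end{fact}
\begin{proof}
In the cell of a link, the first claim is clear, and the second holds because intersecting pieces are nested. So consider a ring. If $\alpha$ is missing from one side, then it is missing from a side in each of the seven subwalks. This gives the first claim.

The second is trivial if $X$ or $Y$ is the whole cycle. Otherwise, $X$ is a path that includes none of the seven subwalks. Any of these subwalks that shares a side with $X$ must contain the first or the last side of $X$, so there are at most two such. The same holds for $Y$. Hence at least three sides lie outside $X\cup Y$. Delete one of them, other than $\sigma$ if $\sigma$ is given. What remains is a path in which $X$, $Y$ and $\sigma$ are intervals. The intersection of two intervals is an interval, and three pairwise intersecting intervals have a common vertex.
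\end{proof}

\subsection{Gluing cells along finite covers}

Graphs in this subsection may have parallel edges, and a path may traverse directed edges either way, may repeat edges, and may be empty. A \emph{cover} of a connected directed graph is a nonempty directed graph mapped onto it, in a way that preserves sources and targets and is bijective on the edges leaving each node and on those entering it. A connected component of a cover is again a cover.

The \emph{incidence graph} $B$ has the links of $\TM$ and the rings of $\mathcal R$ as its nodes. For each ring $R=e_1\dots e_n$ and each position $i$, it has an edge $j$ from $e_i$ to $R$. With this edge comes the map $g_j$ sending the cell of $e_i$ onto the $i$-th side of the cell of $R$, tail to tail and head to head. By (R1) and the connectedness of $\TM$, the graph $B$ is connected.

Each cover $C$ of $B$ gives a graph $G(C)$ as follows. For every node of $C$, take a separate copy of the cell of the node below it. For every edge of $C$ from $c$ to $c'$, lying over $j$, add two \emph{glue edges}, joining each vertex $v$ in the cell of $c$ to $g_j(v)$ in the cell of $c'$. Glue edges preserve types. For $A\subseteq\Phi$, an \emph{$A$-path} in $G(C)$ is a path consisting of glue edges and of sides whose labels include $A$. We write `$\alpha$-path' for `$\{\alpha\}$-path'.

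A path in $G(C)$ projects to a path in $C$, by contracting the cells. If $C'$ covers $C$, there is an induced map $G(C')\to G(C)$. It is an isomorphism on each cell, and it sends $A$-paths to $A$-paths.

We choose our cover in two steps. The first prevents unintended agreements inside a cell.

\begin{lem}[Separation]\label{sep}
There is a finite connected cover $C$ of $B$ such that, for all $\alpha\in\Phi$, two vertices of one cell of $G(C)$ that are joined by an $\alpha$-path lie in the same $\alpha$-piece.
\end{lem}
\begin{proof}
Let $N$ bound the number of vertices in the cells of the nodes of $B$. For each $\alpha$ and each such cell, give the $\alpha$-pieces distinct numbers in $\{1,\dots,N\}$, and let $n_\alpha(v)$ be the number of the piece containing $v$. By Fact \ref{pieces}.1, two vertices lie in one $\alpha$-piece iff their $g_j$-images do. So there is a permutation $h_{j,\alpha}$ of $\{1,\dots,N\}$ with
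\[h_{j,\alpha}(n_\alpha(v))=n_\alpha(g_j(v))\]
for both vertices $v$ in the domain of $g_j$. Put $H=\mathrm{Sym}(N)^\Phi$ and $h_j=(h_{j,\alpha})_{\alpha\in\Phi}$.

Take the cover with nodes $(b,h)$, for $b$ a node of $B$ and $h\in H$, that has an edge from $(e,h)$ to $(R,h_jh)$ over each edge $j$ from $e$ to $R$. To a vertex $v$ in the cell of $(b,h)$, assign the number $h_\alpha^{-1}(n_\alpha(v))$. This number is constant on $\alpha$-pieces, and by the displayed equation it is unchanged along glue edges. So it is constant along $\alpha$-paths, while it differs between distinct $\alpha$-pieces of one cell. Any component of this cover can serve as $C$.
\end{proof}

The second step takes care of joins. It uses the main lemma of \cite{ABO}, of which we need the following part. When the edges of a graph are mapped into a group, the \emph{value} of a path is the product of the images of its edges, inverted for edges traversed backwards.

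\begin{thm}[Auinger, Bitterlich and Otto]\label{abo}
For every finite connected directed graph with edge set $E$, there is a map from $E$ onto a generating set of a finite group $\Gamma$ with the following properties.
\begin{enumerate}
\item For each $g\in\Gamma$ there is a least set $\mathrm{con}(g)\subseteq E$ whose image generates a subgroup containing $g$.
\item If some path from $c$ to $c'$ has value $g$, then so does some path from $c$ to $c'$ using only edges in $\mathrm{con}(g)$.
\end{enumerate}
\end{thm}

\begin{lem}[Intersection]\label{inter}
The graph $C$ of Lemma \ref{sep} has a finite connected cover $C'$ such that, for all $\alpha,\beta\in\Phi$, two vertices of $G(C')$ that are joined by an $\alpha$-path and by a $\beta$-path are also joined by an $\{\alpha,\beta\}$-path.
\end{lem}
\begin{proof}
Apply Theorem \ref{abo} to $C$, writing $[j]$ for the image of an edge $j$. Form the cover with nodes $(c,g)$ for $g\in\Gamma$, having an edge from $(c,g)$ to $(c',g[j])$ over each edge $j$ from $c$ to $c'$. Let $C'$ be one of its components.

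Let $x,y$ be joined in $G(C')$ by an $\alpha$-path $p$ and a $\beta$-path $q$. Say that $x$ and $y$ lie in the cells of $(c,g)$ and $(c',g')$. The projections of $p$ and $q$ to $C$ both have value $g^{-1}g'$, so both use all edges in $\mathrm{con}(g^{-1}g')$. Lifting the path given by Theorem \ref{abo}.2, we obtain a path $r$ in $C'$ from $(c,g)$ to $(c',g')$ such that
\begin{center}
$(*)$\quad the image in $C$ of each edge of $r$ lies on the projections of both $p$ and $q$.
\end{center}

Let $K_\alpha$ be the set of vertices of $G(C)$ reachable by an $\alpha$-path from the image of $x$, and define $K_\beta$ likewise. Call a vertex of $G(C')$ \emph{marked} if its image lies in $K_\alpha\cap K_\beta$. Both $x$ and $y$ are marked.

Consider a cell of $G(C')$ containing a marked vertex. By Lemma \ref{sep}, its vertices with image in $K_\alpha$ are those of a single $\alpha$-piece $X$, and its vertices with image in $K_\beta$ are those of a single $\beta$-piece $Y$. By Fact \ref{pieces}.2, any two marked vertices of this cell are joined by an $\{\alpha,\beta\}$-path.

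Suppose now that $r$ leaves this cell along some edge, whose two glue edges are attached to the ends of the side $\sigma$. By $(*)$, the image of $p$ in $G(C)$ uses the image of one of these glue edges. So $X$ contains an end of $\sigma$. For the same reason, so does $Y$. By Fact \ref{pieces}.2, some end of $\sigma$ is marked, and its glue edge leads to a marked vertex in the next cell on $r$.

Starting at $x$, we can therefore follow $r$ by an $\{\alpha,\beta\}$-path to a marked vertex in the cell of $y$, and continue inside that cell to $y$.
\end{proof}

\subsection{Representation of type models as finite models}

\begin{proof}[Proof of Theorem \ref{rep}]
Let $G=G(C')$. The \emph{points} of our model are the classes of vertices of $G$ connected by glue edges alone. Each point has a type. For $\alpha\in\Phi$, put $u\sim_\alpha v$ if an $\alpha$-path joins $u$ to $v$. Each variable $x\in\Phi$ is given the partition $\sim_x$, and other variables are interpreted arbitrarily. We record three properties.
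\begin{itemize}
\item[(P1)] The ends of a side with label $A$ are $\sim_\alpha$-related iff $\alpha\in A$.
\item[(P2)] If $u$ has type $s$ and $e'\in\TM$ starts at $s$, then $u$ contains the tail of a side copying $e'$.
\item[(P3)] If a side has $\alpha\wedge\beta$ in its label, then its ends are joined by a path each of whose sides has $\alpha$ or $\beta$ in its label.
\end{itemize}
Property (P1) follows from Lemma \ref{sep} and Fact \ref{pieces}.1, after mapping to $G(C)$. For the other two, observe that a side copying a link $e$ either is, or is glued to, a cell of $e$. That cell is in turn glued to the first side of a copy of each ring in $\mathcal R$ that begins with $e$. Taking a ring from (R2) gives (P3). Next, every link occurs in a ring, so every point contains a vertex of the cell of a ring. Hence it contains the head of a side, copying $e$, say. Taking the ring from (R1) for $ee'$ gives (P2).

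By (P1) and (a), the ends of each side lie in different points. So we have a finite model with at least two points.

\begin{fact}[Truth Lemma]
For each $\gamma\in\Phi$, the relations $=_\gamma$ and $\sim_\gamma$ coincide.
\end{fact}

We argue by induction on $\gamma$. As $\TM$ is closed under reversal, Definition \ref{tm} applies to sides read in either direction.

\smallskip
Case 1: \emph{Variables and constants.} Variables are covered by the definition of the model. By (a), $\sim_1$ is the identity, and $\sim_0$ is universal since $G$ is connected.

\smallskip
Case 2: \emph{Joins.} By (b), the $(\alpha\vee\beta)$-paths are the $\{\alpha,\beta\}$-paths. By Lemma \ref{inter}, $\sim_{\alpha\vee\beta}$ is thus the intersection of $\sim_\alpha$ and $\sim_\beta$.

\smallskip
Case 3: \emph{Meets.} By (c), $\sim_{\alpha\wedge\beta}$ includes $\sim_\alpha$ and $\sim_\beta$. By (P3), it is included in the transitive closure of their union.

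\smallskip
Case 4: \emph{Implications.} Let $\gamma$ be $\beta\imp\alpha$, and let $u$ have type $s$.

Suppose $D_\alpha\beta\in s$. By (e), this atom belongs to every type along an $\alpha$-path from $u$, and every such path is a $\beta$-path. So $D_\alpha\beta$ holds at $u$ by the inductive hypothesis, and the $=_\gamma$-class of $u$ is $\{u\}$ by Fact \ref{impl}. By (d), no side at $u$ has $\gamma$ in its label, so the $\sim_\gamma$-class is $\{u\}$ as well.

Suppose $D_\alpha\beta\notin s$. By (f), (P2) and (P1), there is $v$ with $u\sim_\alpha v$ and $u\not\sim_\beta v$. So $D_\alpha\beta$ fails at $u$, and the $=_\gamma$-class of $u$ is its $\sim_\alpha$-class. By (e), no point of this class has $D_\alpha\beta$ in its type. By (d), a side with an end in this class has $\gamma$ in its label iff it has $\alpha$. So this class is also the $\sim_\gamma$-class of $u$.

\smallskip
This proves the Truth Lemma. Hence $\gamma\neq1$ iff some side has $\gamma$ in its label. Since each link of $\TM$ has a cell in $G$, the theorem follows.
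\end{proof}

\begin{cor}\label{fmp}
Every invalid formula of $\Lang$ has a finite countermodel. More generally, a Boolean combination of equations between formulas of $\Lang$ that holds in some model holds in a finite one.
\end{cor}
\begin{proof}
The equation $\alpha=\beta$ holds iff $\alpha\imp\beta$ and $\beta\imp\alpha$ both have value $1$. Put all the implications needed into $\Phi$, and apply Fact \ref{induced} and Theorem \ref{rep}.
\end{proof}

\begin{rem}\label{PT}
Whitman \cite{Whi} showed that every lattice embeds in a partition lattice. Applying Corollary \ref{fmp} to the diagram of a finite lattice then gives the theorem of Pudl\'ak and T\r{u}ma \cite{PT}, that every finite lattice embeds in a \emph{finite} partition lattice. The corollary says that implications can be preserved too: any finite family of partitions can be reproduced on a finite set, with all the joins, meets and implications that hold among its members.
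\end{rem}

\noindent{\bf Open problem}\quad\emph{How large must a finite countermodel be, in terms of the length of the formula?}

\section{Decidability and complexity}

\subsection{A decision procedure}

\begin{prop}\label{upper}
Validity in $\Lang$ is decidable in time $2^{O(n)}$, where $n$ is the number of distinct subformulas.
\end{prop}
\begin{proof}
Let $\Phi$ consist of $0$, $1$ and the subformulas of $\varphi$. By Fact \ref{induced} and Theorem \ref{rep}, $\varphi$ is invalid iff it occurs in a label of some type model. There are at most $8^{|\Phi|}$ links. Start with all links $e$ such that $e$ and $\bar e$ satisfy (a)--(e). Repeatedly delete a link that violates (f) or (g) relative to the current set, together with its reverse. Testing (g) is a reachability problem on pairs consisting of a type and the intersection of the labels met so far. So the procedure takes time $2^{O(n)}$.

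No link of a type model is ever deleted, and each connected component of the final set is a type model. Hence $\varphi$ is invalid iff it occurs in a surviving label.
\end{proof}

\subsection{A matching lower bound}

\begin{defi}
A \emph{demand system} consists of a classical propositional formula $\iota$ and finitely many \emph{demands} $(a_j,F_j,b_j)$, over a finite set of letters. Here $a_j$ is a letter, $F_j$ is a set of letters, and $b_j$ is a formula implying that $a_j$ is false. A \emph{solution} is a set $S$ of truth assignments, one of which satisfies $\iota$, such that for each $j$ and each $v\in S$ satisfying $a_j$, some $v'\in S$ satisfies $b_j$ and agrees with $v$ on $F_j$.
\end{defi}

\begin{fact}\label{demand}
Solvability of demand systems is \EXP-hard.
\end{fact}
\begin{proof}
By \cite{CKS}, each problem in \EXP{} is accepted by an alternating machine working in polynomial space. We may assume that all computations halt and that the head moves at each step. A universal configuration without moves accepts, and an existential one rejects.

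Code configurations by letters $T_{i,\sigma}$ (square $i$ carries $\sigma$) and $H_{i,q,\sigma}$ (the head reads $\sigma$ at square $i$ in state $q$). Let $\iota$ describe the initial configuration completely. For a move at square $i$ that leads to square $i'$ and state $q'$, let $b$ say the following: square $i$ carries exactly the symbol just written, and exactly one $H$-letter is true, this being some $H_{i',q',\sigma'}$ with $T_{i',\sigma'}$ true.

The demands for $a=H_{i,q,\sigma}$ take as $F$ the $T$-letters of all squares other than $i$. For universal $q$ there is one demand for each available move, with the formula $b$ of that move. For existential $q$ there is one demand, with the disjunction of these formulas. If the machine accepts, its reachable accepting configurations form a solution. Conversely, every reachable configuration in a solution is accepting, by induction on the length of the longest computation from it.
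\end{proof}

\begin{prop}\label{lower}
Validity in $\Lang$ is \EXP-hard.
\end{prop}
\begin{proof}
Given a demand system, take variables $k$ and $\ell$, a variable $x_\lambda$ for each literal $\lambda$, and variables $g_j,r_j$ for each demand. Put
\[\gamma_j=g_j\wedge k,\qquad\rho_j=r_j\wedge k,\qquad\eta_j=\ell\vee\gamma_j.\]
A point \emph{shows} $\lambda$ if $D_kx_\lambda$ fails there. As $k$ refines $\gamma_j$ and $\rho_j$, the atoms $D_{\gamma_j}x_\lambda$ and $D_{\rho_j}x_\lambda$ then fail at that point too. A point \emph{carries} an assignment $v$ if it shows exactly the literals true under $v$. For a classical formula $b$, Fact \ref{restr} gives a formula $\langle b\rangle$ of polynomial size that keeps the $k$-blocks whose points carry an assignment satisfying $b$, and dissolves all other $k$-blocks.

Let $\theta_j$ be the conjunction of the following conditions:
\begin{itemize}
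\item[(i)] for each $p\in F_j$, $D_{\gamma_j}x_p$ or $D_{\gamma_j}x_{\neg p}$;
\item[(ii)] $D_{\gamma_j}(\eta_j\wedge\langle b_j\rangle)$, but not $D_{\gamma_j}\eta_j$.
\end{itemize}
Let $\Theta$ be the conjunction over all $j$ of
\begin{equation}\label{conn}
(\gamma_j\res\theta_j)\wedge(\rho_j\res D_{\rho_j}x_{a_j})=0.
\end{equation}
The countermodels of $\Theta^\sharp\imp\langle\iota\rangle$ are the models of $\Theta$ in which $\langle\iota\rangle\neq1$. We show that one exists iff the system is solvable. This suffices, since \EXP{} is closed under complement.

\smallskip
\emph{From countermodels to solutions.} Let $S$ be the set of assignments carried by points. One of them satisfies $\iota$. Suppose that $u$ carries $v$ and that $v$ satisfies $a_j$. Then $\{u\}$ is a block of $\rho_j\res D_{\rho_j}x_{a_j}$. By \eqref{conn}, it is not a block of $\gamma_j\res\theta_j$, so $\theta_j$ holds on the $\gamma_j$-block $X$ of $u$. Both $\eta_j$ and $\langle b_j\rangle$ refine $\gamma_j$. So by (ii), $X$ includes a non-singleton block of $\langle b_j\rangle$, whose points carry some $v'$ satisfying $b_j$. By (i), for each $p\in F_j$ one of the literals $p,\neg p$ is shown nowhere in $X$. Hence $v$ and $v'$ agree on $F_j$.

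\smallskip
\emph{From solutions to countermodels.} Given a solution $S$, take $U=S\times\{0,1\}$. Let $k$, $\ell$, $g_j$ and $r_j$ classify the points $(v,i)$ by $v$, by $i$, by the restriction of $v$ to $F_j$, and by $v(a_j)$, respectively. Let $x_\lambda$ classify them by membership in $\{(v,1):v\text{ satisfies }\lambda\}$. Then $(v,i)$ carries $v$, so $\langle\iota\rangle\neq1$. Also $\gamma_j=g_j$ and $\rho_j=r_j$.

The points $(v,i)$ with $a_j$ false under $v$ form a set $Z_j$ that lies in one block of $\rho_j\res D_{\rho_j}x_{a_j}$. Let $X$ be the $\gamma_j$-block of a point outside $Z_j$. It satisfies (i). Since $S$ is a solution, $X$ includes some $\{v'\}\times\{0,1\}$ with $v'$ satisfying $b_j$. This pair connects the two halves into which $\eta_j$ splits $X$, giving (ii), and it lies in $Z_j$. So $X$ is a block of $\gamma_j\res\theta_j$ that meets $Z_j$, and \eqref{conn} follows.
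\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part 1]
By Fact \ref{kinds}, the connectives in $\mathcal F$ can be eliminated, with a linear increase in the number of distinct subformulas. Now apply Corollary \ref{fmp} and Propositions \ref{upper} and \ref{lower}.
\end{proof}

\noindent{\bf Open problem}\quad\emph{Do the valid formulas of $\Lang$ have a finite Hilbert-style axiomatization?}

\section{Richer partition languages}

By Fact \ref{kinds}, all remaining languages can define $\oplus$. What this connective adds is a bound on the number of blocks.

\begin{fact}\label{two}
If $a\neq0$ and $b\neq0$, then $a\oplus b$ has at most two blocks.
\end{fact}
\begin{proof}
Two distinct points are adjacent in the graph for $a\oplus b$ iff they agree on both of $a,b$ or on neither. There are points $u,v$ that agree on neither. Indeed, take two points that differ on $a$. If they agree on $b$, take a third point outside their $b$-block, which differs on $a$ from one of the two.

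Now let $w$ lie outside the component of $u$ and $v$. It agrees with each of them on exactly one of $a,b$. So either $w=_au$ and $w=_bv$, or $w=_bu$ and $w=_av$. Two points of the same kind agree on both partitions, and two points of different kinds agree on neither. Hence all such points lie in one component.
\end{proof}

\subsection{Talking about sets}

We first interpret a more convenient two-sorted language. Its \emph{set terms} and \emph{partition terms} are given by
\[P::=X\;\big|\;{-P}\;\big|\;P\cap P\;\big|\;\Diamond_\alpha P,\qquad\quad
\alpha::=x\;\big|\;\alpha\vee\alpha\;\big|\;\alpha\wedge\alpha\;\big|\;[P].\]
They denote subsets and partitions of a set $W$ with at least two elements. Here $-P$ is the complement of $P$, and $\Diamond_\alpha P$ is the union of the $\alpha$-blocks that meet $P$. The partition $[P]$ puts all members of $P$ together and leaves all other elements as singletons. A \emph{description} is a Boolean combination of statements $P=\emptyset$ and $\alpha=1$. Unions and inclusions of sets are defined as usual. Note that $\alpha\vee[P]=1$ says that each $\alpha$-block contains at most one member of $P$.

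\begin{prop}\label{interpret}
From a description $\Psi$ one can compute a formula of $\Lang(\{\oplus\})$ that has a countermodel iff $\Psi$ has a model, and has a finite countermodel iff $\Psi$ has a finite model.
\end{prop}
\begin{proof}
Take fresh variables $a,b,z$, and put $c=a\oplus b$, $p=(a\imp c)$ and $q=(p\imp c)$. Let $\Theta_0$ say:
\[a\neq0,\quad b\neq0,\quad c\neq0,\quad z\neq0,\quad z\wedge p=0,\quad z\wedge q=0.\]
Consider a model of $\Theta_0$. By Fact \ref{two}, $c$ has exactly two blocks. Neither $p$ nor $q$ is $1$, since $z\neq0$. So $p$ keeps a non-singleton block $S$ of $c$. Then $q$ dissolves $S$, and so keeps the other block $S'$, which is not a singleton and must have been dissolved by $p$. Thus $p=[S]$ and $q=[S']$. The last two conditions now say that \emph{every $z$-block meets both $S$ and $S'$}.

Let $W$ be the set of $z$-blocks. A formula \emph{presents a partition} of $W$ if its blocks are the unions of the blocks of that partition. It \emph{presents a subset} $P\subseteq W$ if its value keeps the $z$-blocks in $P$ and dissolves the others. Treating set variables as further partition variables, translate terms as follows:
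\begin{align*}
x^*&=x\wedge z, & X^*&=X\imp z,\\
(\alpha\vee\beta)^*&=\alpha^*\vee\beta^*, & (-P)^*&=P^*\imp z,\\
(\alpha\wedge\beta)^*&=\alpha^*\wedge\beta^*, & (P\cap Q)^*&=P^*\vee Q^*,\\
[P]^*&=((p\wedge P^*)\vee q)\wedge z, & (\Diamond_\alpha P)^*&=z\vee\bigl(\alpha^*\res D_{\alpha^*}((\alpha^*\vee c)\wedge P^*)\bigr).
\end{align*}
Each $x^*$ presents a partition of $W$, and each $X^*$ presents a subset. Use these to interpret $x$ and $X$ on $W$. By induction, every translated term presents the denotation of the original term. Only the last line needs comment.

For $[P]$: the only non-singleton block of $p\wedge P^*$ is $S\cup\bigcup P$. Its join with $q$ is $[S'\cap\bigcup P]$. Taking the meet with $z$ then merges exactly the $z$-blocks in $P$.

For $\Diamond_\alpha P$: the partition $\alpha^*\vee c$ splits each $\alpha^*$-block into two nonempty halves, and $P^*$ reconnects these iff the block includes a member of $P$. So the displayed atom holds on exactly those blocks, and the join with $z$ cuts them back into $z$-blocks.

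Next, the atomic statements about $W$ become zero tests:
\[P=\emptyset\ \text{ iff }\ P^*\wedge c\neq0,\qquad\quad\alpha=1\ \text{ iff }\ (z\imp\alpha^*)\wedge c\neq0.\]
Indeed, if the statement on the left holds, the partition that is met with $c$ is $1$. If it fails, one of the blocks of that partition includes a $z$-block, and so connects $S$ with $S'$.

Let $\Psi^*$ result from $\Psi$ by these replacements. Our formula is $\neg(\Theta_0\text{ and }\Psi^*)^\sharp$. We have shown that a countermodel for it yields a model $W$ of $\Psi$, which is finite if the countermodel is.

Conversely, let $W$ be a model of $\Psi$. Take $U=W\times\{0,1\}$, $S=W\times\{1\}$ and $S'=W\times\{0\}$, and let $z$ classify points by their first coordinate. Split $S$ into nonempty sets $S_1,S_2$, and put $a=\{S'\cup S_1,S_2\}$ and $b=\{S'\cup S_2,S_1\}$. Then $c=\{S,S'\}$, $p=[S]$ and $q=[S']$, so $\Theta_0$ holds. Pull each partition $x$ back to $U$, and let the variable $X$ classify points by membership in $X\times\{1\}$. Then $x^*$ and $X^*$ present the given values, so $\Psi^*$ holds.
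\end{proof}

\begin{exam}[Failure of the finite model property]\label{inf}
Consider the following description, with set variables $P,Q$:
\[x\vee[P]=1,\quad P\subseteq\Diamond_x(-P),\quad y\vee[-P]=1,\quad -P\subseteq\Diamond_yQ,\quad Q\subsetneq P.\]
The first two statements give an injection of $P$ into $-P$, and the next two an injection of $-P$ into $Q$. So there is no finite model. There is a model on $\mathbb N$: let $P$ be the even numbers and $Q=P\setminus\{0\}$, let $x$ pair $2n$ with $2n+1$, and let $y$ pair $2n+1$ with $2n+2$. Proposition \ref{interpret} and Fact \ref{kinds} turn this into an explicit counterexample to Ellerman's conjecture in the language with nand.
\end{exam}

\subsection{Undecidability via tiling}

A \emph{tile set} is a finite set $T$ with a horizontal and a vertical compatibility relation. A \emph{tiling} is a map $\mathbb N^2\to T$ under which neighboring positions get compatible tiles. It is \emph{periodic} if, for some $d\geq1$, it is invariant under adding $d$ to either coordinate. We use two known results. Existence of a periodic tiling is $\Sigma^0_1$-complete \cite{GK,BGG}. Existence of a tiling in which a designated tile $t_0$ occurs infinitely often in the first column is $\Sigma^1_1$-complete \cite{Har}.

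\begin{prop}\label{tiles}
Having a finite model is $\Sigma^0_1$-hard for descriptions, and having a model is $\Sigma^1_1$-hard.
\end{prop}
\begin{proof}
Let $i,j,k,l$ range over $\{0,1\}$. Take set variables $P_{ij}$ and $C_t$ for $t\in T$, and partition variables $x_i,y_j$. Let $\Psi_T$ say:
\begin{itemize}
\item[(T1)] The sets $P_{ij}$ are disjoint and cover $W$, and the same holds for the sets $C_t$.
\item[(T2)] $P_{ij}\subseteq\Diamond_{x_i}P_{1-i,j}\cap\Diamond_{y_j}P_{i,1-j}$.
\item[(T3)] $(x_i\wedge y_j)\vee[P_{kl}]=1$.
\item[(T4)] $P_{ij}\cap C_t\cap\Diamond_{x_i}(P_{1-i,j}\cap C_{t'})=\emptyset$ if $t'$ may not stand to the right of $t$, and\\
$P_{ij}\cap C_t\cap\Diamond_{y_j}(P_{i,1-j}\cap C_{t'})=\emptyset$ if $t'$ may not stand above $t$.
\end{itemize}
A tiling gives a model on $\mathbb N^2$. Here $P_{ij}$ records the parities of the coordinates, and $C_t$ the tiles. The partition $x_i$ pairs $(m,n)$ with $(m+1,n)$ when $m$ has parity $i$, and $y_j$ pairs $(m,n)$ with $(m,n+1)$ when $n$ has parity $j$. Each block of $x_i\wedge y_j$ lies in a $2\times2$ square, giving (T3). A tiling of period $d$ gives a finite model on $(\mathbb Z/2d\mathbb Z)^2$ in the same way.

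Conversely, take a model of $\Psi_T$ and $w\in P_{ij}$. By (T2) and (T3), the $x_i$-block of $w$ contains a unique element $\mathit{right}(w)$ of $P_{1-i,j}$, and its $y_j$-block contains a unique element $\mathit{up}(w)$ of $P_{i,1-j}$. Both $\mathit{up}(\mathit{right}(w))$ and $\mathit{right}(\mathit{up}(w))$ lie in $P_{1-i,1-j}$ and in the $(x_i\wedge y_j)$-block of $w$. By (T3) they are equal. So by (T4), each $w$ gives a tiling, which places at $(m,n)$ the tile of $\mathit{right}^m(\mathit{up}^n(w))$.

If the model is finite, choose $d\geq1$ such that $\mathit{right}^d$ and $\mathit{up}^d$ are idempotent. Any $w$ in the image of their composite is fixed by both, so its tiling is periodic. This proves the first claim.

For the second, add a set variable $Z$ and the statements
\begin{itemize}
\item[(T5)] $Z\neq\emptyset$ and $P_{ij}\cap Z\subseteq\Diamond_{y_j}(P_{i,1-j}\cap Z)$.
\item[(T6)] $Z\subseteq\Diamond_\omega C_{t_0}$, where $\omega=\bigwedge_{i,j}\bigl(y_j\vee[(P_{ij}\cap-C_{t_0})\cup P_{i,1-j}]\bigr)$.
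\end{itemize}
In a model of $\Psi_T$, (T5) says that $Z$ is nonempty and closed under $\mathit{up}$. By (T3), $\omega$ is generated by the pairs $\{w,\mathit{up}(w)\}$ with $w\notin C_{t_0}$. Let $Y$ be the set of all $w$ with $\mathit{up}^n(w)\in C_{t_0}$ for some $n\geq0$. Each generating pair lies inside $Y$ or outside it, and $C_{t_0}\subseteq Y$, so $\Diamond_\omega C_{t_0}\subseteq Y$. The converse inclusion follows by going up to the first element of $C_{t_0}$. So (T6) says that $Z\subseteq Y$.

Hence, in a model of (T1)--(T6), the tiling given by any $w\in Z$ has $t_0$ infinitely often in its first column. Conversely, such a tiling gives a model on $\mathbb N^2$, with $Z$ the first column.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part 2]
By Fact \ref{kinds}, $\oplus$ is definable. Example \ref{inf} refutes the finite model property, and Propositions \ref{interpret} and \ref{tiles} give both lower bounds. Validity in finite models is in $\Pi^0_1$, since these models can be enumerated and checked.

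It remains to show that invalidity is in $\Sigma^1_1$. Take a countermodel for $\varphi$. For each compound subformula and each pair of points in one of its blocks, choose a connecting path in the graph of Definition \ref{sem}. Start with two distinct points that agree on $\varphi$, and close under the chosen paths. This gives a countable set on which, by induction, the value of each subformula is the restriction of its old value. So $\varphi$ is invalid iff there exist a set $U\subseteq\mathbb N$ and equivalence relations on $U$, one for each subformula, that satisfy Definition \ref{sem} and make $=_\varphi$ differ from the identity. These conditions are arithmetical, uniformly in $\varphi$.
\end{proof}

\begin{cor}
With nand or exclusive or added to $\Lang$, partition logic has no sound and complete calculus whose proofs are finite and effectively checkable.
\end{cor}

\section{Related work}

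We list the closest lines of work roughly by age, indicating what has been borrowed from each.

\medskip
{\bf Partition lattices.} Adding paths in order to realize a lattice operation goes back to Whitman \cite{Whi} and J\'onsson \cite{Jon}. J\'onsson's paths already repeat their labels in order to avoid unwanted agreements, and our rings elaborate this device. Pudl\'ak and T\r{u}ma \cite{PT} build finite representations from many copies of a structure, connected by edges that belong to every equivalence relation, as our glue edges do. Their theorem is the closest predecessor of Corollary \ref{fmp}, but it concerns only the lattice operations. A lattice embedding need not preserve implication, which depends on what happens in individual blocks. Equations between lattice terms were studied as database dependencies in \cite{CKSp}.

\medskip
{\bf Logics with equivalence relations.} The modal logic DAL of \cite{FO} has modalities for lattice terms over equivalence relations. It was shown decidable by Lutz \cite{Lutz}, through dynamic logic with intersection and converse. It has no operation corresponding to partition implication. The elimination procedure in Proposition \ref{upper} follows Pratt \cite{Pratt}. Closing grid squares inside equivalence classes is a familiar technique from two-variable logic, cf.\ \cite{KO}. The new step in Section 5 is Proposition \ref{interpret}, which makes this technique available without sets, quantifiers or equations in the language.

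\medskip
{\bf Partition logic.} The semantics, a tableau system with a completeness theorem, and the finite model conjecture are all due to Ellerman \cite{Ell10}. The representation of subsets by keeping or dissolving doubled points, used in Sections 4 and 5, is also his, cf.\ \cite{Ell19}.

\medskip
{\bf Local dependence.} Local dependence atoms, type models and their representation by paths are taken from \cite{BvB}. Our condition (e) is the persistence condition on the relational models in that paper. Koudijs \cite{Kou} proved the finite model property for LFD, using Herwig's extension theorem. In our terms, LFD has local dependence on joins of variables. It has no meets, and its dependence atoms do not themselves give rise to new partitions. These two features account for conditions (c), (d) and (g).

\medskip
{\bf Finite covers.} Lemma \ref{sep} uses the classical completion of partial injections to permutations, cf.\ \cite{Sta}. Theorem \ref{abo}, which builds on Otto's work on acyclic groupoids, was proved in \cite{ABO} in order to solve the $F$-inverse cover problem of Henckell and Rhodes. It is the one substantial external result in our proof of the finite model property.

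\section{Conclusion}

Ellerman's conjecture holds for join, meet and implication, and it survives the addition of Boolean connectives exactly when these are dual Horn. The same line separates exponential time from $\Pi^1_1$-completeness. Local dependence explains the positive side: a basic formula only requires that certain agreements persist and that certain witnesses exist, and such requirements can be met in covers of a type model. Any connective beyond the dual Horn ones can force a partition to have just two blocks, and this is enough to express subsets, injections and grids.

\end{document}
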